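\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}


\title{A short proof of an induced Ramsey bound of Mubayi and Suk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In connection with the Erd\H os--Szekeres problem in $\mathbb{R}^d$, Mubayi and Suk showed that for $k\ge 5$ there are $k$-uniform hypergraphs on $2^{\Omega(n^{k-4})}$ vertices with no independent set of size $n$, in which every $k+1$ vertices span 0, 2, or 4 edges. We give a short, self-contained proof. The case analysis in their argument is replaced by one pigeonhole step.
\end{abstract}

\section{Introduction}

A finite subset of $\mathbb{R}^d$ is in \emph{general position} if every hyperplane contains at most $d$ of its points, and in \emph{convex position} if each of its points is a vertex of its convex hull. Write $ES_d(n)$ for the least number of points in general position in $\mathbb{R}^d$ that forces $n$ of them to be in convex position. Erd\H os and Szekeres \cite{ES35,ES60} proved that $2^{n-2}+1\le ES_2(n)\le 4^n$, and Suk \cite{S17} proved that $ES_2(n)=2^{n+o(n)}$.

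For $d\ge3$, Pohoata and Zakharov \cite{PZ} showed that $ES_d(n)=2^{o(n)}$, while a construction of K\'arolyi and Valtr \cite{KV03} gives $ES_d(n)\ge 2^{\Omega(n^{1/(d-1)})}$. The following conjecture is due to F\"uredi (see \cite[Chapter 3]{Mat}).

\begin{conjecture}\label{conj}
If $d\ge3$ is fixed, then $\log ES_d(n)=\Theta(n^{1/(d-1)})$.
\end{conjecture}

Among $d+3$ points in general position in $\mathbb{R}^d$, the number of $(d+2)$-subsets that fail to be in convex position is 0, 2, or 4, as Motzkin \cite{Mot} noticed. Mubayi and Suk \cite{MS} asked how much follows from this fact alone. They defined $g_k(n)$ as the least $N$ for which an independent set of size $n$ must appear in every $N$-vertex $k$-uniform hypergraph whose $(k+1)$-sets each span 0, 2, or 4 edges. Carath\'eodory's theorem gives $ES_{k-2}(n)\le g_k(n)$. Their main theorem shows that $g_k(n)$ is too large to yield Conjecture~\ref{conj}.

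\begin{theorem}[Mubayi and Suk \cite{MS}]\label{main}
For every $k\ge5$ there is a constant $c=c(k)>0$ such that $g_k(n)>2^{cn^{k-4}}$ for all $n\ge k$.
\end{theorem}

They also deduced from \cite{MSEH} an upper bound that is triply exponential in $n^{k-4}\log n$, and asked for the correct tower height.

The purpose of this note is to give a simpler proof of Theorem~\ref{main}. The outline comes from \cite{MS}. Random labels on $(k-3)$-sets select a family of $(k-1)$-sets, the edges are the $k$-sets containing an odd number of these, and a packing argument rules out large independent sets. Most of the work in \cite{MS} goes into showing that $k+1$ vertices span at most four edges. Two three-edge configurations are excluded by separate computations, one of them with several cases, and then the paths and cycles of an auxiliary graph are examined.

None of these steps is needed here. We let the labels record the position of each individual vertex. The selected subsets of any $(k+1)$-set then form a $(k-1)$-partite hypergraph. With only $k+1$ vertices, at least $k-3$ of the parts are singletons, and the bound of four follows at once. The same property of the labels shows that edges occur with positive probability.

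The observation that labels on subsets can fix the positions of vertices, and so force a partite structure, also appears in recent work of Bai, Hu, Liu and Wang \cite[Lemma 3.3 and Proposition 4.4]{BHLW}, who apply it to other hypergraph Ramsey numbers. Our proof does not rely on any of the results cited above.

\section{Proof of Theorem \ref{main}}

Fix $n\ge k\ge5$, and let $N$ be a positive integer to be specified at the end. A vertex $v$ has \emph{position} $i$ in a set $X\subseteq[N]$ if it is the $i$th smallest element of $X$. For every $(k-3)$-set $T\subseteq[N]$ and every $v\in T$, choose a label $\phi(T,v)\in[k]$ uniformly and independently at random. Call $X\subseteq [N]$ \emph{good} if
$$\phi(T,v)\text{ is the position of $v$ in $X$}\qquad\text{for all } T\in\binom{X}{k-3}\text{ and } v\in T.$$
For instance, when $k=5$ each pair carries a label at each of its ends, and $\{v_1<v_2<v_3<v_4\}$ is good when every pair $v_iv_j$ has label $i$ at $v_i$ and label $j$ at $v_j$. Good sets have the following property.
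\begin{equation}\tag{$*$}\label{star}
\text{\emph{If two good sets share at least $k-3$ vertices, each shared vertex has the same position in both.}}
\end{equation}
Indeed, a shared vertex $v$ lies in a shared $(k-3)$-set $T$, and both positions equal $\phi(T,v)$.

Let $H$ be the $k$-uniform hypergraph on $[N]$ whose edges are the $k$-sets with an odd number of good $(k-1)$-subsets. The next two claims hold for every choice of the labels.

\begin{claim}\label{local}
Every $(k+1)$-set $S\subseteq[N]$ spans $0$, $2$, or $4$ edges of $H$.
\end{claim}

\begin{proof}
Let $F$ be the family of good $(k-1)$-subsets of $S$. If $F$ is empty then $S$ spans no edge, so assume it is not. Each member of $F$ lies in exactly two $k$-subsets of $S$. Hence an even number of $k$-subsets of $S$ contain an odd number of members of $F$. That is, $S$ spans an even number of edges.

For $i\in[k-1]$, let $V_i$ be the set of vertices that have position $i$ in some member of $F$. Any two members of $F$ share at least $k-3$ vertices, so $V_1,\dots,V_{k-1}$ are pairwise disjoint by \eqref{star}. They are nonempty and $|S|=k+1$, so at least $k-3$ of them are singletons. If $V_i=\{v\}$, then every member of $F$ contains $v$, so $S\setminus\{v\}$ has no good $(k-1)$-subset and is not an edge. Thus $S$ spans at most $(k+1)-(k-3)=4$ edges.
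\end{proof}

\begin{claim}\label{edge}
Every good $k$-set $e$ is an edge of $H$.
\end{claim}

\begin{proof}
Let $v=\max e$. Deleting $v$ changes no other position, so $e\setminus\{v\}$ is good. In every other $(k-1)$-subset of $e$, the vertex $v$ has position $k-1$ instead of $k$, so by \eqref{star} that subset is not good. Hence $e$ has exactly one good $(k-1)$-subset.
\end{proof}

It remains to rule out independent sets of size $n$. Fix an $n$-set $I\subseteq[N]$, and take a maximal family of $k$-subsets of $I$ any two of which share fewer than $k-3$ vertices. A given $k$-set shares at least $k-3$ vertices with at most $\binom k3n^3\le(kn)^3$ of the $k$-subsets of $I$. By maximality, the size of the family is therefore
$$m\ge\frac{\binom nk}{(kn)^3}\ge\frac{n^{k-3}}{k^{k+3}}.$$
Each member is good with probability $p=k^{-(k-3)\binom k3}$. These $m$ events are mutually independent, since they depend on disjoint sets of labels. Put $c=p/k^{k+3}$. By Claim~\ref{edge}, the probability that $I$ spans no edge of $H$ is at most $(1-p)^m\le\exp(-cn^{k-3})$.

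Now let $N=\lfloor 2^{cn^{k-4}}\rfloor$. The expected number of independent $n$-sets in $H$ is at most
$$N^n\exp(-cn^{k-3})\le 2^{cn^{k-3}}\exp(-cn^{k-3})<1,$$
so for some choice of the labels there are none. Together with Claim~\ref{local}, this gives $g_k(n)\ge N+1>2^{cn^{k-4}}$. \qed

\end{document}
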